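\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\TJ}{T\mathcal{J}}
\newcommand{\Man}{\mathsf{Man}}
\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\Weyl}{\mathbf{W}}
\newcommand{\del}{\partial}
\newcommand{\sca}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
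\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Homological embedding calculus and the Johnson filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K20, 57R40, 55R80}

\begin{abstract}
Krannich and Kupers used embedding calculus in $H\Z$-modules to define a filtration $\TJ(k)$ of the mapping class group of $\Sigma_{g,1}$. They proved that $\TJ(k)$ lies in the Johnson subgroup $\cJ(k)$, and asked for the precise relationship between the two filtrations. We determine all inclusions between them: for $g\ge3$ and $k\ge2$, we have $\cJ(m)\subset\TJ(k)$ exactly when $m\ge 2k-1$, and $\TJ(k)\subset\cJ(m)$ exactly when $m\le k$. It follows that $\cJ(2k-1)$ acts trivially on the homology of every polynomial functor of degree $k$ from surfaces to chain complexes, and this bound is optimal.
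\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
We compare two filtrations of the mapping class group of a surface, one coming from the fundamental group and one from embedding calculus.

Let $\Sigma=\Sigma_{g,1}$ be a compact connected oriented surface of genus $g\ge1$ with one boundary circle. Put $\Gamma=\pi_0\Diff_\del(\Sigma)$ and $\pi=\pi_1(\Sigma)$, with base point on the boundary. For a group $G$ we write $G_{(1)}=G$ and $G_{(m+1)}=[G,G_{(m)}]$. The \emph{Johnson subgroup} $\cJ(m)\subset\Gamma$ consists of the classes acting trivially on $\pi/\pi_{(m+1)}$.

Embedding calculus studies an embedding through its restrictions to disjoint unions of discs. Krannich and Kupers \cite[Section 4]{KK} consider a linear version, in which spaces of embedded discs are replaced by their singular chains and an interval of $\del\Sigma$ is kept fixed. Using at most $k$ discs gives the $k$th stage of a tower, and hence a normal subgroup
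\[
\TJ(k)=\ker\big(\Gamma\longrightarrow\pi_0\,T_k^{H\Z}\Emb_{\del/2}(\Sigma,\Sigma)\big).
\]
We recall the definition in Subsection \ref{subsec:tower}. They prove that
\begin{equation}\label{eq:KK}
\TJ(k)\subset\cJ(k)\qquad\text{for all }k\ge0,
\end{equation}
and they raise the following question.

\begin{question}\label{q:KK}
How exactly are the filtrations $\TJ$ and $\cJ$ related?
\end{question}

The first stage is understood. As observed in \cite{KK}, $\TJ(1)$ is the Chillingworth subgroup, which consists of the classes acting trivially on the first homology of the unit tangent bundle. For $k\ge2$, the inclusion \eqref{eq:KK} leaves open whether $\TJ(k)$ equals $\cJ(k)$, and even whether it contains any Johnson subgroup. Our main result is the following.

\begin{thm}\label{thm:main}
Let $k\ge2$.
\begin{enumerate}
\item[(a)] For $g\ge1$, we have $\cJ(2k-1)\subset\TJ(k)$.
\item[(b)] For $g\ge2$, we have $\cJ(2k-2)\not\subset\TJ(k)$. In particular $\TJ(k)\neq\cJ(k)$.
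\item[(c)] For $g\ge3$, we have $\TJ(k)\not\subset\cJ(k+1)$.
\end{enumerate}
\end{thm}

Thus the two filtrations define the same topology on $\Gamma$. For $g\ge3$ and $k\ge2$, the theorem and \eqref{eq:KK} answer Question \ref{q:KK} by listing all inclusions between them:
\[
\cJ(m)\subset\TJ(k)\iff m\ge2k-1,\qquad\qquad \TJ(k)\subset\cJ(m)\iff m\le k.
\]
We also compute $\TJ(2)$ up to finite index in Corollary \ref{cor:two}. We do not obtain a comparable formula for $\TJ(k)$ when $k\ge3$.

The theorem has a consequence for arbitrary polynomial functors in the sense of manifold calculus (Definition \ref{defn:degree}).

\begin{cor}\label{cor:functors}
Let $k\ge2$, and let $\cA$ be a functor of degree at most $k$ from surfaces to chain complexes. Then $\cJ(2k-1)$ acts trivially on $H_*(\cA(\Sigma))$. For $g\ge2$ there is such a functor for which $\cJ(2k-2)$ acts nontrivially.
\end{cor}

\subsection{Relationship to earlier work}
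For two particular functors of degree $k$, the group $\cJ(k)$ already acts trivially. Moriyama \cite{Moriyama} showed that it is the kernel of the action on the homology of $\Sigma^k$ relative to the fat diagonal and the base point. This is the source of \eqref{eq:KK}. Bianchi, Miller and Wilson \cite{BMW} showed that $\cJ(i)$ acts trivially on the $i$th homology of ordered configuration spaces of $\Sigma$; see \cite{DH} for recent work on such actions. Corollary \ref{cor:functors} shows that the bound valid for all functors of degree $k$ is almost twice as large. A different link between embedding calculus and the Johnson homomorphisms, through rational graph complexes, is described by Naef and Willwacher \cite{NW}.

Several of our tools have precedents. The filtration in Section \ref{sec:weights} is the weight filtration of surface braid groups \cite{NTU}, except that the two halves of a symplectic basis may receive different weights, as in Habiro--Vera \cite{HV}. The resolution built there is a filtered relative of that of Cohen and Suciu \cite{CS}. From \cite[Section 4]{BMW} we take the device of representing mapping classes by maps that fix a disc, and hence all configurations in it. The use of pure braids to produce elements of the Johnson filtration goes back to Oda and Levine \cite{Levine}. The representation used for (b) is a truncated Magnus representation with Heisenberg coefficients; compare Blanchet--Palmer--Shaukat \cite{BPS}.

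\subsection{Proof sketch and paper outline}
Spaces of discs in $\Sigma$ are aspherical, so their chains are bar complexes of braid groups. We filter these bar complexes by weight and show that, on at most $k$ strands, the part of weight at least $2k$ is acyclic. An element of $\cJ(2k-1)$ differs from the identity by a cocycle of weight at least $2k$, which gives (a). The same argument with unequal weights gives (c). For (b) we construct a functor of degree $k$ which detects an iterated commutator of $k-1$ separating twists.

Section \ref{sec:prelim} collects background. Section \ref{sec:weights} proves the acyclicity statement, and Section \ref{sec:criterion} deduces (a). Section \ref{sec:sharp} proves (b) and (c).

\section{Preliminaries}\label{sec:prelim}

\subsection{The surface and the Johnson filtration}\label{subsec:johnson}
We build $\Sigma$ from a disc with $g$ holes $\Sigma_0$ by attaching $g$ bands, the $i$th of which joins the $i$th hole to the outer boundary. Fix an open interval $\I\subset\del\Sigma$ in the outer boundary of $\Sigma_0$, containing the base point. Fix also a closed half-disc $D\subset\Sigma_0$ which is a neighbourhood of the closure of $\I$. We always represent mapping classes by diffeomorphisms that are the identity on $D$.

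Let $\ell_i\subset\Sigma_0$ be an arc from the base point to the $i$th hole. The group $\pi$ has a basis $a_1,b_1,\dots,a_g,b_g$ as follows. The loop $a_i$ follows $\ell_i$, goes around the hole, and returns along $\ell_i$. The loop $b_i$ follows $\ell_i$ and returns through the $i$th band, avoiding the interior of $\Sigma_0$.

Let $H=H_1(\Sigma;\Z)$, with intersection form $\sca{\,,\,}$. We write $I(G)\subset\Z[G]$ for the augmentation ideal of a group $G$, and identify $\bigoplus_n I(\pi)^n/I(\pi)^{n+1}$ with the tensor algebra $T(H)$. For a surface $N$, let $SN$ be its circle bundle of tangent directions. We need three standard facts.

\begin{enumerate}
\item[(J1)] For $n\ge1$ and $\phi\in\cJ(n)$, we have $\phi(x)-x\in I(\pi)^{n+1}$ for all $x\in\pi$. The classes of these elements define a derivation $\tau_n(\phi)$ of $T(H)$ of degree $n$. The map $\tau_n$ is a $\Gamma$-equivariant homomorphism with kernel $\cJ(n+1)$. Moreover $[\cJ(m),\cJ(n)]\subset\cJ(m+n)$, and $\tau_{m+n}([\phi,\psi])=[\tau_m(\phi),\tau_n(\psi)]$. See \cite{Morita93}.
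\item[(J2)] Let the curve $c$ bound a one-holed torus whose homology has symplectic basis $\alpha,\beta$. Let $\pr_c$ be the orthogonal projection of $H$ onto their span, and let $\omega_c=\alpha\beta-\beta\alpha\in T(H)$. Then the twist $T_c$ lies in $\cJ(2)$, and $\tau_2(T_c)=\pm D_c$, where $D_c(x)=[\omega_c,\pr_c x]$ for $x\in H$. See \cite{Morita89}.
\item[(J3)] The group $\cJ(2)$ acts trivially on $H_1(S\Sigma)$. See \cite{Johnson,Trapp}.
\end{enumerate}

\subsection{The tower}\label{subsec:tower}
We delete $\del\Sigma\setminus\I$ from $\Sigma$. This does not affect embedding calculus \cite[Section 2]{KK}. Let $\Man$ be the topological category whose objects are smooth surfaces with collared boundary $\I$, and whose morphisms are embeddings that are the identity near the boundary. Let $\Disc_{\le k}$ be the full subcategory of surfaces isomorphic to the disjoint union of $\I\times[0,1)$ and at most $k$ copies of $\R^2$.

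If $U\in\Disc_{\le k}$ has $j$ discs, then taking centres and derivatives is a weak equivalence
\begin{equation}\label{eq:frames}
\Emb(U,N)\xrightarrow{\ \simeq\ }\{\text{$j$ distinct ordered interior points of $N$, each with a frame}\}.
\end{equation}

By definition, $\pi_0\,T_k^{H\Z}\Emb_{\del/2}(\Sigma,\Sigma)$ is the set of homotopy classes of derived endomorphisms of the presheaf $C_*(\Emb(-,\Sigma))$ on $\Disc_{\le k}$. Here $C_*$ denotes integral chains, and we identify $H\Z$-modules with chain complexes. The group $\Gamma$ maps to this set by postcomposition.

For $N\in\Man$, let $\cO_k(N)$ be the poset of open subsets that contain $\I$ and belong to $\Disc_{\le k}$. Put $\cO_k=\cO_k(\Sigma)$.

\begin{lem}\label{lem:cover}
Let $X$ be a space with open subsets $X(U)$, for $U\in\cO_k(N)$. Suppose that for each $\xi\in X$ there is a set $S_\xi$ of at most $k$ interior points of $N$ such that $\xi\in X(U)$ if and only if $S_\xi\subset U$. Then $\hocolim_U X(U)\to X$ is a weak equivalence.
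\end{lem}

\begin{proof}
The poset of those $U$ that contain $S_\xi$ is cofiltered, because every open neighbourhood of $\I\cup S_\xi$ contains a thin collar together with small discs around the points of $S_\xi$. It is therefore contractible, and \cite[Theorem A.3.1]{Lurie} applies.
\end{proof}

By \eqref{eq:frames} and the lemma, the presheaf $\Emb(-,\Sigma)$ on $\Disc_{\le k}$ is the homotopy colimit of the representable presheaves $\Emb(-,U)$, for $U\in\cO_k$. The Yoneda lemma gives the usual description of the tower \cite{Weiss}, \cite[Sections 8 and 9]{BW}:
\begin{equation}\label{eq:holim}
\pi_0\,T_k^{H\Z}\Emb_{\del/2}(\Sigma,\Sigma)=H_0\Big(\holim_{U\in\cO_k}C_*(\Emb(U,\Sigma))\Big).
\end{equation}
A diffeomorphism $\phi$ goes to the class $[\phi]$ of the compatible family of $0$-cycles $\phi|_U$. So $\phi\in\TJ(k)$ if and only if $[\phi]=[\id]$.

\subsection{Polynomial functors}
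\begin{defn}\label{defn:degree}
A functor $\cA$ from $\Man$ to the $\infty$-category of chain complexes has \emph{degree at most $k$} if $\hocolim_{U\in\cO_k(N)}\cA(U)\to\cA(N)$ is a quasi-isomorphism for all $N$.
\end{defn}

\begin{lem}\label{lem:detect}
If $\cA$ has degree at most $k$, then $\TJ(k)$ acts trivially on $H_*(\cA(\Sigma))$.
\end{lem}

\begin{proof}
Functoriality gives maps $C_*(\Emb(U,\Sigma))\to\RHom(\cA(U),\cA(\Sigma))$, natural in $U\in\cO_k$. The homotopy limit of the targets is $\RHom(\cA(\Sigma),\cA(\Sigma))$. The induced map on $H_0$ sends $[\phi]$ to the homotopy class of $\cA(\phi)$.
\end{proof}

\section{Weight filtrations on surface braid groups}\label{sec:weights}

\subsection{Weighted groups}
Throughout this section and the next, fix integers $u\ge v\ge1$.

\begin{defn}
A \emph{weighted group} is a group $G$ with normal subgroups $K\supset L$. We say that the elements of $G$, $K$ and $L$ \emph{have weight} $v$, $u$ and $u+v$ respectively, so that an element may have several weights. For $m\ge1$, let $\cF^m\Z[G]$ be the ideal generated by the products $(g_1-1)\cdots(g_r-1)$ in which the $g_i$ have weights adding up to at least $m$. For $m\le0$ put $\cF^m\Z[G]=\Z[G]$. Let
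\[
W_mG=\{g\in G\mid g-1\in\cF^m\Z[G]\}.
\]
\end{defn}

We have $\cF^1=I(G)$ and $\cF^m\cF^n\subset\cF^{m+n}$. Hence the $W_mG$ are normal subgroups, and $[W_mG,W_nG]\subset W_{m+n}G$. These constructions are natural for homomorphisms that preserve weights.

A \emph{filtered module} is a $G$-module $M$ with a decreasing filtration by submodules such that $\cF^m\Z[G]\cdot\cF^nM\subset\cF^{m+n}M$. It suffices to check that $g-1$ raises the filtration by the weight of $g$. Tensor products over $\Z$ carry the tensor product filtration. With the diagonal action, a tensor product of filtered modules is a filtered module. When the graded pieces of the factors are free abelian, $\gr$ commutes with tensor products.

Let $B(G)$ be the normalised bar complex, which computes $H_*(G;\Z)$. We identify $B_s(G)$ with $I(G)^{\otimes s}$ by $[g_1|\cdots|g_s]\mapsto(g_1-1)\otimes\cdots\otimes(g_s-1)$. The differential is then an alternating sum of multiplications of adjacent factors, so $B(G)$ is a filtered complex, naturally in $G$.

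We make $\pi$ a weighted group by letting $K$ be the normal closure of $a_1,\dots,a_g$, and $L$ be trivial. Let $G_j$ be the pure braid group of $\Sigma$ on $j$ strands. We make it a weighted group by letting $K_j$ and $L_j$ be the preimages of $K^j$ and of the trivial subgroup under $G_j\to\pi^j$. Put
\[
\mu_0=0,\qquad \mu_j=u+(j-1)(u+v)\quad\text{for }j\ge1.
\]
The aim of this section is the following.

\begin{prop}\label{prop:acyclic}
If $n>\mu_j$, then $\cF^nB(G_j)$ is acyclic.
\end{prop}

\subsection{Forgetting a strand}
Let $j\ge1$, and write $G=G_j$ and $Q=G_{j-1}$. Place the first $j-1$ points in a small disc $D'$ in the interior of $D$, disjoint from the loops $a_i$ and $b_i$. Place the last point next to the base point of $\Sigma$, in a thin collar which the other strands can be made to avoid. The Fadell--Neuwirth fibration gives a splitting
\[
G=F\rtimes Q.
\]
Here $F$ is the fundamental group of $\Sigma$ with the first $j-1$ points removed, and $Q$ acts on it by pushing these points. The group $F$ is free on the $a_i$, the $b_i$, and loops $t_1,\dots,t_{j-1}$ in $D$ around the punctures.

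Give $F$ the weights induced from $G$. An element $fq\in G$ has a given weight if and only if both $f\in F$ and $q\in Q$ do. For the basis elements $x$ of $F$, put
\[
w(b_i)=v,\qquad w(a_i)=u,\qquad w(t_l)=u+v.
\]
The group $K_j\cap F$ is normally generated by the $a_i$ and the $t_l$, and $L_j\cap F$ by the $t_l$. So $\cF^m\Z[F]$ is spanned by the products $f_0(x_1-1)f_1\cdots(x_r-1)f_r$ with $f_i\in F$ and $\sum w(x_i)\ge m$. Recall that $I(F)=\bigoplus_x\Z[F](x-1)$. Expanding $f_r-1$ in this basis gives
\begin{equation}\label{eq:fox}
\cF^m\Z[F]=\bigoplus_x\cF^{m-w(x)}\Z[F]\cdot(x-1)\qquad\text{for }m\ge1.
\end{equation}
By induction on $m$, the graded pieces of $\Z[F]$ are free abelian.

\begin{lem}\label{lem:action}
The formula $fq\cdot r=f\,q(r)$ makes $\Z[F]$ a filtered $G$-module.
\end{lem}

\begin{proof}
Let $Q_m$ be the set of $q\in Q$ such that $q(r)-r\in\cF^{n+m}$ for all $n$ and all $r\in\cF^n\Z[F]$. Since $Q$ preserves weights on $F$, this is a normal subgroup of $Q$. We must show that $Q_v=Q$, $Q_u\supset K_{j-1}$ and $Q_{u+v}\supset L_{j-1}$. As $q$ acts by a ring automorphism, telescoping on the products above shows that $q\in Q_m$ as soon as
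\[
q(x)x^{-1}\in W_{w(x)+m}F\qquad\text{for every basis element }x.
\]

Any $q\in Q$ acts trivially on $F/(L_j\cap F)=\pi$. So $q(x)x^{-1}\in W_{u+v}F$ for $x=a_i,b_i$. Also $q$ sends $t_l$ to a conjugate, so $q(t_l)t_l^{-1}\in W_{u+2v}F$. Hence $Q_v=Q$.

The configuration space is the complement in $\Sigma^{j-1}$ of the diagonals, which are connected and have codimension two. Hence $L_{j-1}$ is normally generated by braids supported in $D'$. Such a braid fixes $a_i$ and $b_i$, and conjugates $t_l$ by a word in the $t$'s. It therefore lies in $Q_{u+v}$.

It follows also that $K_{j-1}$ is normally generated by braids supported in $\Sigma_0$. Such a braid $q$ conjugates $a_i$ and $t_l$ by words in the $a$'s and $t$'s, and these words lie in $W_uF$. We have already seen that $q(b_i)b_i^{-1}\in W_{u+v}F$. Hence $q\in Q_u$.
\end{proof}

Call a free $\Z[G]$-module \emph{filtered free} if it has a basis of elements $e$ with weights $w(e)\ge0$, and its $m$th filtration step is $\bigoplus_e\cF^{m-w(e)}\Z[G]\,e$.

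\begin{lem}\label{lem:free}
Let $G$ act on $\Z[Q]$ through the projection. Then:
\begin{enumerate}
\item[(i)] $\Z[F]\otimes\Z[Q]$ is filtered free on $1\otimes1$, of weight $0$;
\item[(ii)] $I(F)\otimes\Z[Q]$ is filtered free on the elements $(x-1)\otimes1$, of weights $w(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The module map $\Z[G]\to\Z[F]\otimes\Z[Q]$, $fq\mapsto f\otimes q$, is bijective. It is filtered by Lemma \ref{lem:action}. Its inverse is multiplication, which is filtered too. This proves (i).

By (i), the map from the filtered free module in (ii) takes the form
\[
\Theta\colon\bigoplus_x\big(\Z[F]\otimes\Z[Q]\big)e_x\to I(F)\otimes\Z[Q],\qquad(f\otimes q)e_x\mapsto f\,(q(x)-1)\otimes q.
\]
It is filtered. It is also bijective, because for each $q$ the elements $q(x)$ form a basis of $F$. By \eqref{eq:fox}, the map $\Theta_0\colon(f\otimes q)e_x\mapsto f(x-1)\otimes q$ is an isomorphism of filtered abelian groups.

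Since $q(x)-x\in\cF^{w(x)+1}\Z[F]$, the filtered endomorphism $\Theta\Theta_0^{-1}-\id$ sends $\cF^mI(F)\otimes\Z[Q]$ into $\cF^{m+1}I(F)\otimes\Z[Q]$. It is therefore nilpotent modulo each step of the tensor product filtration. So the bijection $\Theta$ is bijective modulo each step, and hence is a filtered isomorphism.
\end{proof}

By (i) and induction on $j$, the graded pieces of $\Z[G_j]$ are free abelian.

\subsection{A small resolution}
\begin{lem}\label{lem:resolution}
The trivial $G_j$-module $\Z$ has a resolution $R^{(j)}$ by filtered free modules, with filtered differentials, such that $\gr R^{(j)}$ is also a resolution of $\Z$. All basis elements have weight at most $\mu_j$, and $R^{(j)}_0=\Z[G_j]$.
\end{lem}

\begin{proof}
Put $R^{(0)}=\Z$. For $j\ge1$, put
\[
R^{(j)}=\big(I(F)\hookrightarrow\Z[F]\big)\otimes R^{(j-1)},
\]
where the first factor lies in degrees $1$ and $0$, and $G_j$ acts diagonally. By the K\"unneth theorem and induction, both $R^{(j)}$ and $\gr R^{(j)}$ are resolutions of $\Z$. By Lemma \ref{lem:free}, the terms are filtered free, and the largest weight of a basis element increases by $\max_x w(x)$. This number is $u$ for $j=1$ and $u+v$ for $j\ge2$.
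\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:acyclic}]
Write $G=G_j$ and $R=R^{(j)}$. Let $P_s=\Z[G]\otimes I(G)^{\otimes s}$ be the normalised bar resolution. Its standard contracting homotopy
\[
h(r_0\otimes\cdots\otimes r_s)=1\otimes(r_0-\epsilon(r_0))\otimes r_1\otimes\cdots\otimes r_s
\]
is filtered. Start with the identity in degree $0$, and set $f(e)=h(f(\del e))$ on basis elements. This defines a filtered map of resolutions $f\colon R\to P$.

The complex $\gr P$ is the bar resolution of the augmented ring $\gr\Z[G]$. So $\gr f$ is also a map between free resolutions of $\Z$. Consequently the induced map
\[
\Z\otimes_GR\longrightarrow\Z\otimes_GP=B(G)
\]
is a quasi-isomorphism, and so is its associated graded map. By induction on $n$, it is a quasi-isomorphism modulo $\cF^n$. By the five lemma, it is a quasi-isomorphism on $\cF^n$. But $\cF^n(\Z\otimes_GR)=0$ for $n>\mu_j$.
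\end{proof}

\section{Mapping classes that are trivial in the tower}\label{sec:criterion}

This section proves the following criterion.

\begin{prop}\label{prop:criterion}
Let $k\ge1$ and $n>\mu_k$. Suppose that $\phi\in\Gamma$ acts trivially on $H_1(S\Sigma)$, and that $\phi(x)x^{-1}\in W_n\pi$ for all $x\in\{a_i,b_i\}$. Then $\phi\in\TJ(k)$.
\end{prop}

\subsection{A presheaf of weighted groups}
For $U\in\cO_k$, let $X(U)\subset\Emb(U,\Sigma)$ be the space of orientation-preserving embeddings. By \eqref{eq:frames}, it is connected and aspherical. It contains the inclusion $\iota_U$ and the embedding $\phi|_U$.

Choose a framing of $\Sigma$. It determines a class $\nu\in H^1(S\Sigma;\Z)$ which has value $1$ on a fibre. For $e\in X(U)$, define subgroups
\[
\pi_1(X(U),e)\supset G(U,e)\supset K(U,e)\supset L(U,e)
\]
by imposing the following conditions, successively, on a loop of embeddings $e_s$:
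\begin{itemize}
\item for every $\zeta\in SU$, the class $\nu$ vanishes on the loop $de_s(\zeta)$;
\item for every $z\in U$, the loop $e_s(z)$ represents a conjugacy class in $K\subset\pi$;
\item for every $z\in U$, the loop $e_s(z)$ is null-homotopic.
\end{itemize}
These conditions hold automatically on the collar component of $U$. They are preserved by changing the base point along a path, and by restricting to any $V\subset U$ in $\cO_k$. Thus $G(U):=G(U,\iota_U)$ is a presheaf of weighted groups on $\cO_k$.

If $U$ has $j$ discs, then \eqref{eq:frames} and the framing give
\[
\pi_1(X(U),e)=\Z^j\times G(U,e),\qquad G(U,e)\cong G_j.
\]
The factor $\Z^j$ is generated by rotations of the discs. The second isomorphism is one of weighted groups.

From now on, $\phi$ is as in Proposition \ref{prop:criterion}. If $e\in X(U)$ has image in $D$, then $\phi e=e$, so $\phi$ induces an automorphism $\phi_*$ of $\pi_1(X(U),e)$.

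\begin{lem}\label{lem:deep}
If $e$ has image in $D$, then $h\,\phi_*(h)^{-1}\in W_nG(U,e)$ for all $h\in\pi_1(X(U),e)$.
\end{lem}

\begin{proof}
The rotations can be performed inside $D$, so $\phi_*$ fixes the factor $\Z^j$. Since $\phi$ preserves $\nu$, the map $\phi_*$ preserves $G(U,e)\cong G_j$, and acts on it in the usual way.

Identify $\pi$ with the fundamental group of the closure of $\Sigma\setminus D$. Let $\rho_l\colon\pi\to G_j$ move the $l$th point along a fixed arc in $D$ to the frontier of $D$, around a given loop, and back. This homomorphism preserves weights and commutes with $\phi$. By the splitting $G_j=F\rtimes G_{j-1}$ and induction, $G_j$ is generated by the elements $\rho_l(a_i)$ and $\rho_l(b_i)$ together with the braids supported in $D$. The former are fixed by $\phi_*$ modulo $W_nG_j$, and the latter are fixed. So $\phi_*$ induces the identity on $G_j/W_nG_j$.
\end{proof}

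\subsection{The cocycle of a mapping class}
We compose paths from left to right.

\begin{lem}\label{lem:paths}
There are paths $q_U$ in $X(U)$ from $\iota_U$ to $\phi|_U$ such that, up to homotopy,
\[
q_U|_V\in W_nG(V)\cdot q_V\qquad\text{for all }V\subset U\text{ in }\cO_k.
\]
\end{lem}

\begin{proof}
Choose $e_U\in X(U)$ with image in $D$, and a path $p_U$ from $\iota_U$ to $e_U$. Then $\phi p_U$ runs from $\phi|_U$ to $e_U$. Put $q_U=p_U\cdot(\phi p_U)^{-1}$.

Given $V\subset U$, choose a path $r$ from $e_U|_V$ to $e_V$ through embeddings with image in $D$. Then $\phi r=r$. We can write $p_U|_V\cdot r\simeq p_V\cdot h$ with $h\in\pi_1(X(V),e_V)$. It follows that
\[
q_U|_V\simeq(p_U|_V\cdot r)\cdot\big(\phi(p_U|_V\cdot r)\big)^{-1}\simeq\big(p_V\cdot h\,\phi_*(h)^{-1}\cdot p_V^{-1}\big)\cdot q_V.
\]
Now apply Lemma \ref{lem:deep}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
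For a groupoid we write $B$ for the normalised chains on its nerve, and $\widetilde B$ for the reduced chains. Let $\Pi(U)$ be the fundamental groupoid of $X(U)$. Since $X(U)$ is aspherical, the natural map $C_*(X(U))\to B(\Pi(U))$ is a quasi-isomorphism. By \eqref{eq:holim}, it suffices to prove that $[\phi]=[\id]$ in $H_0\holim_U B(\Pi(U))$.

Let $\cG(U)$ be the connected groupoid with objects $0$ and $1$, in which the automorphism group of $0$ is $W_nG(U)$ and the set of morphisms from $0$ to $1$ is $W_nG(U)\cdot q_U$. It maps to $\Pi(U)$ by $0\mapsto\iota_U$ and $1\mapsto\phi|_U$. By Lemma \ref{lem:paths}, $\cG$ is a presheaf of groupoids on $\cO_k$, and $\cG\to\Pi$ is natural.

The compatible $0$-cycles $[1]-[0]$ define a class in $H_0\holim_U\widetilde B(\cG(U))$ whose image is $[\phi]-[\id]$. The inclusion of the object $0$ gives a natural quasi-isomorphism $\widetilde B(W_nG(U))\to\widetilde B(\cG(U))$. Hence $[\phi]-[\id]$ lies in the image of the map induced on $H_0\holim$ by
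\[
\widetilde B(W_nG(U))\longrightarrow B(G(U))\longrightarrow B(\Pi(U)).
\]
The first arrow lands in the sub-presheaf $\cF^nB(G(U))$, by the definition of $W_n$. Each $U$ has $j\le k$ discs, and $n>\mu_k\ge\mu_j$. By Proposition \ref{prop:acyclic}, this sub-presheaf is objectwise acyclic, so its homotopy limit is acyclic. Therefore $[\phi]=[\id]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}
Take $u=v=1$ and $n=2k$, so that $\mu_k=2k-1<n$. If $\phi\in\cJ(2k-1)$, then $\phi(x)x^{-1}\in\pi_{(2k)}\subset W_{2k}\pi$ for all $x\in\pi$. Since $k\ge2$, we also have $\phi\in\cJ(2)$, so $\phi$ acts trivially on $H_1(S\Sigma)$ by (J3). Proposition \ref{prop:criterion} gives $\phi\in\TJ(k)$. \qed

\medskip
Together with Lemma \ref{lem:detect}, this proves the first statement of Corollary \ref{cor:functors}.

\section{Sharpness of the inclusions}\label{sec:sharp}

Throughout this section, $k\ge2$.

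\subsection{$\TJ(k)$ is not contained in $\cJ(k+1)$ for $g\ge3$}
Let $A\subset\pi$ be the free group on $a_1,\dots,a_g$, which is the fundamental group of $\Sigma_0$. The group $\Lambda=\pi_0\Diff_\del(\Sigma_0)$ maps to $\Gamma$ by extending by the identity. For $f\in\Lambda$, put $\lambda_i(f)=f(\ell_i)\ell_i^{-1}\in A$. Then
\begin{equation}\label{eq:longitude}
\begin{gathered}
f(a_i)=\lambda_i(f)\,a_i\,\lambda_i(f)^{-1},\qquad f(b_i)=\lambda_i(f)\,b_i,\\
\lambda_i(ff')=f(\lambda_i(f'))\,\lambda_i(f).
\end{gathered}
\end{equation}
Let $\Lambda_m$ be the subgroup on which all $\lambda_i$ take values in $A_{(m)}$. In particular $\Lambda_1=\Lambda$.

We claim that $[\Lambda,\Lambda_m]\subset\Lambda_{m+1}$. Let $f\in\Lambda_m$ and $f'\in\Lambda$. Then $f$ acts trivially on $A/A_{(m+1)}$. Since $f'$ acts trivially on the abelianisation of $A$, it acts trivially on $A_{(m)}/A_{(m+1)}$. Modulo $A_{(m+1)}$, where $\lambda_i(f)$ is central, we therefore have
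\[
\lambda_i(ff')\equiv\lambda_i(f')\lambda_i(f)\equiv\lambda_i(f)\lambda_i(f')\equiv\lambda_i(f'f).
\]
By the last formula in \eqref{eq:longitude}, this says that $(f'f)^{-1}ff'\in\Lambda_{m+1}$, which proves the claim.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
For $i=1,2$, let $\psi_i\in\Lambda$ drag the third hole once around the loop $a_i$. Put
\[
\phi=[\psi_1,[\psi_1,\dots,[\psi_1,\psi_2]\dots]],
\]
with $k$ copies of $\psi_1$. Then $\phi\in\Lambda_{k+1}$. By \eqref{eq:longitude}, we have $\phi(x)x^{-1}\in A_{(k+1)}$ for all $x\in\{a_i,b_i\}$. In particular $\phi\in\cJ(k)\subset\cJ(2)$.

Take $u=k$, $v=1$ and $n=k(k+1)$. Then $A\subset W_k\pi$, so $A_{(k+1)}\subset W_n\pi$. Moreover $\mu_k=k^2+k-1<n$. By (J3) and Proposition \ref{prop:criterion}, we have $\phi\in\TJ(k)$.

Let $\bar A$ be the free quotient of $\pi$ obtained by killing $a_3$ and all the $b_i$. The classes $\psi_1$ and $\psi_2$ become trivial when the third hole is filled in, so they act trivially on the quotient $\bar A$ of $A$. Hence $\lambda_3$ induces an anti-homomorphism from the group they generate to $\bar A$, and it sends $\psi_i$ to $a_i^{\pm1}$. So $\phi(b_3)b_3^{-1}=\lambda_3(\phi)$ has class $\pm\ad(a_1)^k(a_2)\neq0$ in $\bar A_{(k+1)}/\bar A_{(k+2)}$. Thus $\phi\notin\cJ(k+1)$.
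\end{proof}

\subsection{A functor of degree $k$}
For $N\in\Man$, let $N^+=N\cup(\I\times[-1,0])$ be the result of attaching an external collar. Embeddings extend over it by the identity. Fix a point $p_0\in\I\times\{-1\}$, a tangent direction $\zeta_0$ at $p_0$, and a point $y_0\in\I\times(-1,0)$.

For an interior point $y$ of $N^+$, the real oriented blow-up $\mathrm{Bl}_yN^+$ replaces $y$ by the circle $S_yN^+$ of directions at $y$. This circle is also a fibre of $SN^+$. We glue the two spaces along it:
\[
Y(N,y)=\mathrm{Bl}_yN^+\cup_{S_yN^+}SN^+.
\]
This space maps to $N^+$. It has two marked points, $p_0$ in the first piece and $\zeta_0$ in the second. As $y$ varies, the spaces $Y(N,y)$ form a fibre bundle. Its total space is glued from the blow-up of $\operatorname{int}N^+\times N^+$ along the diagonal and from $\operatorname{int}N^+\times SN^+$.

\begin{defn}
Let $\cX(N)$ be the space of tuples $(y;x_1,\dots,x_{k-1})$ with $y\in\operatorname{int}N^+$ and $x_i\in Y(N,y)$. Let $\cX_0(N)$ be the subspace where $y=y_0$ or some $x_i$ lies in $\{p_0,\zeta_0\}$. Put
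\[
\cA_k(N)=C_*(\cX(N),\cX_0(N)).
\]
\end{defn}

All embeddings act continuously on these spaces, through their derivatives, so $\cA_k$ is a functor on $\Man$. There is a natural map $\cX(N)\to(N^+)^k$. For $U\in\cO_k(N)$, the space $\cX(U)$ is the preimage of $(U^+)^k$, and $\cX_0(U)=\cX(U)\cap\cX_0(N)$. Applying Lemma \ref{lem:cover} to $\cX$ and to $\cX_0$ shows that $\cA_k$ has degree at most $k$.

We now compute the action of $\cJ(2k-2)$ on $H_k(\cA_k(\Sigma))$. Identify $\pi$ with $\pi_1(\Sigma^+,y_0)$, and put
\[
E=H_1\big(Y(\Sigma,y_0),\{p_0,\zeta_0\}\big).
\]
Let $t\in E$ be the class of the gluing circle. Let $p\in E$ be the class of a path from $p_0$ to $\zeta_0$ lying over the external collar. Put $E^1=H_1(Y(\Sigma,y_0))$ and $E^2=\Z t$. By Mayer--Vietoris, $E$ is free abelian and
\[
E=\Z p\oplus E^1,\qquad E^1/E^2\cong H\oplus H.
\]
The two copies of $H$ come from the blow-up and from the circle bundle, in this order.

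The monodromy of $\gamma\in\pi$ on $E$ is induced by the diffeomorphism that pushes $y_0$ around $\gamma$. It has the following effects:
\begin{itemize}
\item it changes a cycle $x$ in the blow-up by $\pm\sca{\gamma,x}t$;
\item it does not change the class of a cycle in $S\Sigma^+$, since it is isotopic to the identity;
\item modulo $t$, it adds $\pm\gamma$ to the first half of the path $p$ and $\mp\gamma$ to the second half.
\end{itemize}
So $\gamma-1$ raises the filtration $E\supset E^1\supset E^2\supset0$ by one. On the associated graded it induces the operator
\[
\delta_\gamma p=\pm(\gamma,-\gamma),\qquad\delta_\gamma(x,x')=\pm\sca{\gamma,x}t,\qquad\delta_\gamma t=0,
\]
which depends only on the homology class of $\gamma$. The signs do not depend on $\gamma$ or $x$. We orient $t$ so that
\begin{equation}\label{eq:delta}
\delta_\gamma\delta_\eta\,p=\sca{\gamma,\eta}t.
\end{equation}

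\begin{defn}
Let $\Phi\colon T(H)\to\Z$ be the linear map which vanishes in odd degrees, sends $1$ to $1$, and is given by
\[
\Phi(\gamma_1\cdots\gamma_{2r})=\sum_{\mathfrak m}\ \prod_{\{i<j\}\in\mathfrak m}\sca{\gamma_i,\gamma_j}.
\]
The sum runs over the perfect matchings $\mathfrak m$ of $\{1,\dots,2r\}$. For a derivation $\Delta$ of $T(H)$ of degree $2r$, let $\Tr(\Delta)\in\End(H)$ be the composite
\[
H\xrightarrow{\ \Delta\ }H\otimes H^{\otimes2r}\xrightarrow{\ \id\otimes\Phi\ }H.
\]
\end{defn}

\begin{prop}\label{prop:trace}
Let $\phi\in\cJ(2k-2)$. If $\Tr(\tau_{2k-2}(\phi))\neq0$, then $\phi$ acts nontrivially on $H_k(\cA_k(\Sigma))$. In particular $\phi\notin\TJ(k)$.
\end{prop}

\begin{proof}
Put $r=k-1$ and $M=E^{\otimes r}$. Consider the Serre spectral sequence of the pair $(\cX(\Sigma),\cX_0(\Sigma))$ over $(\operatorname{int}\Sigma^+,y_0)$. The relative homology of the fibre vanishes below degree $r$, and equals $M$ in degree $r$. The base is homotopy equivalent to a wedge of circles, so its relative homology with any local coefficients lies in degree $1$. We obtain a $\Gamma$-equivariant isomorphism
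\[
H_k(\cA_k(\Sigma))\cong I(\pi)\otimes_{\Z[\pi]}M=\bigoplus_x\,(x-1)\otimes M,
\]
where $x$ runs over the basis of $\pi$.

Give $M$ the tensor product filtration. Its last nonzero step is the $2r$th, which is $\Z t^{\otimes r}$. The element $\gamma-1$ raises the filtration by one, and acts on $\gr M$ as the sum of the operators $\delta_\gamma$ on the $r$ factors. Apply a product of $2r$ such operators to $p^{\otimes r}$. A term survives only if each factor receives exactly two of them. By \eqref{eq:delta}, an element $\theta\in I(\pi)^{2r}$ with class $\bar\theta\in H^{\otimes2r}$ therefore satisfies
\begin{equation}\label{eq:wick}
\theta\cdot p^{\otimes r}=r!\,\Phi(\bar\theta)\,t^{\otimes r}.
\end{equation}

The class $\phi$ acts trivially on $E$. Indeed, it fixes $p$ and $t$, it acts trivially on $H_1(\Sigma^+\setminus y_0)=H\oplus\Z t$, and it acts trivially on $H_1(S\Sigma^+)$ by (J3).

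For a basis element $x$, write $\phi(x)-x=\sum_{x'}(x'-1)\theta_{x'}$. By (J1), we have $\theta_{x'}\in I(\pi)^{2r}$, and $\tau_{2r}(\phi)(x)=\sum_{x'}x'\otimes\bar\theta_{x'}$. By \eqref{eq:wick},
\[
(\phi-\id)\big((x-1)\otimes p^{\otimes r}\big)=r!\sum_{x'}\Phi(\bar\theta_{x'})\,(x'-1)\otimes t^{\otimes r}.
\]
The numbers $\Phi(\bar\theta_{x'})$, as $x$ and $x'$ vary, are the matrix entries of $\Tr(\tau_{2r}(\phi))$. This proves the first statement. The second follows from Lemma \ref{lem:detect}.
\end{proof}

\subsection{$\cJ(2k-2)$ is not contained in $\TJ(k)$ for $g\ge2$}
We compute traces in the Weyl algebra
\[
\Weyl=T(H)\big/\big(\gamma\eta-\eta\gamma-2\sca{\gamma,\eta}\big).
\]
The map $\Phi$ factors through $\Weyl$. Indeed, exchanging two adjacent letters affects only the matchings that pair them with each other, and it changes the sign of those terms.

Write $dx=x\otimes1$ in the free right $\Weyl$-module $H\otimes\Weyl$. Extend $d$ to tensors of positive degree by $d(x\theta)=dx\cdot\theta$, for $x\in H$ and $\theta\in T(H)$. For a derivation $\Delta$ of positive even degree, let $J_\Delta$ be the $\Weyl$-linear endomorphism of $H\otimes\Weyl$ with $J_\Delta(dx)=d(\Delta x)$ for $x\in H$. Then
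\[
\Tr(\Delta)(x)=(\id\otimes\Phi)\,J_\Delta(dx).
\]

Suppose that $\Delta(H)$ maps to zero in $\Weyl$. Then so does $\Delta(T(H))$, and
\[
d(\Delta(x\theta))=d(\Delta x)\cdot\theta+dx\cdot\Delta\theta=J_\Delta(d(x\theta)).
\]
The derivations with this property are closed under brackets, and the formula shows that they satisfy
\begin{equation}\label{eq:bracket}
J_{[\Delta,\Delta']}=[J_\Delta,J_{\Delta'}].
\end{equation}

The derivations $D_c$ of (J2) have this property, since $\omega_c=2$ in $\Weyl$. Writing $J_c=J_{D_c}$, we have
\begin{equation}\label{eq:Jc}
J_c(dx)=d\omega_c\cdot\pr_cx-2\,d(\pr_cx),\qquad d\omega_c=d\alpha\cdot\beta-d\beta\cdot\alpha.
\end{equation}
It follows that $J_c(d\omega_c)=d\omega_c\cdot(\alpha\beta-\beta\alpha)-2\,d\omega_c=0$. Using also $\Phi(\alpha\beta)=1$ and $\Phi(\beta\alpha)=-1$, we find
\begin{equation}\label{eq:Jc2}
J_c^2=-2J_c,\qquad\Tr(D_c)=-3\pr_c.
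\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ be a symplectic basis of $H$. Since $\Gamma$ surjects onto $\Sp(2g,\Z)$, there are curves $c$ and $c'$ bounding one-holed tori whose homology groups have symplectic bases $(\alpha_1,\beta_1)$ and $(\alpha_1+\alpha_2,\beta_1)$. Put $m=k-2$ and
\[
\phi=[T_c,[T_c,\dots,[T_c,T_{c'}]\dots]],
\]
with $m$ copies of $T_c$. By (J1) and (J2), we have $\phi\in\cJ(2k-2)$ and $\tau_{2k-2}(\phi)=\pm\Delta$, where $\Delta=\ad(D_c)^m(D_{c'})$. We claim that
\begin{equation}\label{eq:value}
\Tr(\Delta)(\beta_2)=-3(-2)^m\beta_1.
\end{equation}

Note that $\pr_{c'}\beta_2=\beta_1$. So for $m=0$ the claim follows from \eqref{eq:Jc2}.

Let $m\ge1$. Since $J_c(d\beta_2)=0$, equations \eqref{eq:bracket} and \eqref{eq:Jc2} give
\[
J_\Delta(d\beta_2)=J_c^mJ_{c'}(d\beta_2)=(-2)^{m-1}J_cJ_{c'}(d\beta_2).
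\]
By \eqref{eq:Jc},
\[
J_{c'}(d\beta_2)=\big(d\omega_c+d\alpha_2\cdot\beta_1-d\beta_1\cdot\alpha_2\big)\beta_1-2\,d\beta_1.
\]
The map $J_c$ kills $d\omega_c$ and $d\alpha_2$, so
\[
J_cJ_{c'}(d\beta_2)=-J_c(d\beta_1)\cdot(\alpha_2\beta_1+2).
\]
The expression $J_c(d\beta_1)$ involves only $\alpha_1$ and $\beta_1$, which pair trivially with $\alpha_2$. Hence $\id\otimes\Phi$ kills the terms containing $\alpha_2$. It sends the remaining terms to $-2\Tr(D_c)(\beta_1)=6\beta_1$. This proves \eqref{eq:value}.

By Proposition \ref{prop:trace}, we conclude that $\phi\notin\TJ(k)$. Since $\cJ(2k-2)\subset\cJ(k)$, it follows that $\TJ(k)\ne\cJ(k)$.
\end{proof}

The same element $\phi$ acts nontrivially on $H_k(\cA_k(\Sigma))$, which completes the proof of Corollary \ref{cor:functors}.

\subsection{The second stage}
\begin{cor}\label{cor:two}
For $g\ge3$, the group $\TJ(2)$ is a subgroup of finite index in the kernel of $\Tr\circ\,\tau_2\colon\cJ(2)\to\End(H)$.
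\end{cor}

\begin{proof}
By \eqref{eq:KK} and Proposition \ref{prop:trace}, the group $\TJ(2)$ lies in this kernel. By \cite{Morita89,Hain}, the decomposition of $\tau_2(\cJ(2))\otimes\Q$ into irreducible symplectic representations is $[2^2]\oplus[1^2]\oplus[0]$.

The map $\Tr$ is equivariant, so it kills $[2^2]$, which does not occur in $\End(H)\otimes\Q$. By \eqref{eq:Jc2}, its rational image contains the projections $\pr_c$. These span the self-adjoint endomorphisms, which form a copy of $\Lambda^2H\otimes\Q=[1^2]\oplus[0]$. So the rational kernel of $\Tr$ is $[2^2]$.

By Theorem \ref{thm:main}, the normal subgroup $\TJ(2)$ strictly contains $\cJ(3)=\ker\tau_2$. Thus $\tau_2(\TJ(2))$ spans a nonzero $\Sp(2g,\Z)$-invariant subspace of $[2^2]$. By Zariski density, it spans all of $[2^2]$. Since $\tau_2(\cJ(2))$ is finitely generated, the index is finite.
\end{proof}

\subsection{Some questions}
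By (J1), the quotient $\cJ(k)/\cJ(2k-1)$ is abelian. Theorem \ref{thm:main} shows that $\TJ(k)$ is determined by its image there.

\begin{question}
For $k\ge3$, can this image be described by explicit traces, as in Corollary \ref{cor:two}?
\end{question}

Our proof of (a) uses the bar complex, and so depends on working over $\Z$.

\begin{question}
Is $\cJ(2k-1)$ still trivial in the $k$th stage of the tower if $H\Z$ is replaced by the sphere spectrum?
\end{question}

\end{document}
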